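\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Ff}{\mathfrak F}
\newcommand{\ce}{c_{\mathrm e}}
\newcommand{\se}{\sigma_{\mathrm e}}
\newcommand{\Ds}{D_{\mathrm s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
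\newcommand{\dd}{\,\mathrm d}

\title[Universal sampling of sectorial dynamical frames]
{Universal Sampling Sets for\\ Sectorial Dynamical Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which temporal sets $\Lambda\subset[0,\infty)$ turn every frame
$\{T^nf_j\}$ into a frame $\{T^\lambda f_j\}$, when $T$ is invertible, its
spectrum lies in a sector of half-angle $c<\pi$, and its essential spectrum
lies on the unit arc of half-angle $\ce\le c$. If $\ce<c$, or if countably
many generators are allowed, three conditions are necessary and sufficient:
$\Lambda$ is relatively separated, it has a separated subset of lower uniform
density greater than $\ce/\pi$, and no nonzero exponential polynomial with
frequencies in $[-c,c]$ vanishes on it. This replaces the sufficient
conditions of Krishtal, Mashreghi, and Miller by a characterization, and
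removes their assumptions of finite generation, separation, and logarithmic
block density.

For finitely many generators and $\ce=c$, the three conditions are sufficient
but not necessary. When $c=0$, we give the exact criterion, which is a density
condition in the variable $\sqrt\lambda$. When $c>0$, only the critical
density $c/\pi$ is left undecided, and we show that universality at this
density encodes Rudin's $\Lambda(2)$ property.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded operator $T$ on a separable complex Hilbert space $\Hh$
and a finite or countable family $(f_j)_{j\in J}$ in $\Hh$. The multiorbit
\begin{equation}\label{eq:orbit}
 \{T^nf_j:n\in\N_0,\ j\in J\}
\end{equation}
is a \emph{dynamical frame} if
$\sum_{n,j}|\langle h,T^nf_j\rangle|^2\asymp\|h\|^2$ on $\Hh$; see
\cite{ACKM} for a survey. We work under the spectral conditions
\begin{align}
 \sigma(T)&\subset\Sigma_c:=\{\rho e^{it}:0<\rho\le1,\ |t|\le c\},
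   \label{eq:sector}\\
 \se(T)&\subset\{e^{it}:|t|\le\ce\},\qquad 0\le\ce\le c<\pi,
   \label{eq:essential}
\end{align}
where $\se$ is the spectrum in the Calkin algebra, empty in finite
dimension. With $T^\lambda=e^{\lambda\Log T}$, the question is for which
locally finite sets $\Lambda\subset[0,\infty)$ the family
\begin{equation}\label{eq:sampled}
 \{T^\lambda f_j:\lambda\in\Lambda,\ j\in J\}
\end{equation}
is again a frame. For $m\in\N\cup\{\infty\}$, let $\Ff_m(\ce,c)$ be the class
of frames \eqref{eq:orbit} with at most $m$ generators that satisfy
\eqref{eq:sector} and \eqref{eq:essential}. We call $\Lambda$
\emph{universal} for a class if \eqref{eq:sampled} is a frame for each of its
members. The frame bounds may depend on the member.

We use the densities
\begin{gather*}
 D_+^-(\Lambda)=\liminf_{R\to\infty}\inf_{x\ge0}
   \frac{\#(\Lambda\cap[x,x+R])}R,\\
 D^+(\Lambda)=\limsup_{R\to\infty}\sup_{x\ge0}
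   \frac{\#(\Lambda\cap[x,x+R])}R,\\
 \Ds(\Lambda)=\sup\{D_+^-(\Lambda'):\Lambda'\subset\Lambda
   \text{ uniformly separated}\}.
\end{gather*}
Krishtal, Mashreghi, and Miller \cite[Theorem~3.10]{KMM} proved that, for
finite $m$, a uniformly separated set is universal for $\Ff_m(\ce,c)$ if
$D_+^-(\Lambda)>\ce/\pi$ and $L(\Lambda)>c/\pi$. Here $L$ is Rubel's
logarithmic block density, which satisfies $D_+^-\le L\le D^+$.

Our main result is a characterization in terms of the following conditions.
\begin{enumerate}
\item[(R)] $\sup_{x\ge0}\#(\Lambda\cap[x,x+1])<\infty$.
\item[(D)] $\Ds(\Lambda)>\ce/\pi$.
\item[(U)] No nonzero finite sum $\sum_kq_k(t)e^{s_kt}$, with polynomials
$q_k$ and $|\Im s_k|\le c$, vanishes on $\Lambda$.
\end{enumerate}
Theorem~\ref{thm:main} states that, if $\ce<c$ or $m=\infty$, then
\begin{equation}\label{eq:main}
 \Lambda\text{ is universal for }\Ff_m(\ce,c)
 \quad\Longleftrightarrow\quad
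 \text{(R), (D), and (U) hold}.
\end{equation}

The sufficiency half holds for all parameters. Condition (U) is not a density
condition: the set $\{rk+\sqrt k:k\in\N_0\}$ satisfies it for every $r>0$ and
every $c$. Where a density hypothesis is preferred, $D^+(\Lambda)>c/\pi$ can
take the place of (U), and then \eqref{eq:essential} can be weakened to the
same inclusion for $\sigma(T)\cap\{|z|=1\}$ (Theorem~\ref{thm:upper}). The
necessity half concerns every individual set, whereas the examples in
\cite{KMM} test the thresholds on particular sets. For $\ce<c$, each set that
violates one of the conditions destroys a singly generated frame.

It is natural to expect \eqref{eq:main} also when $m<\infty$ and $\ce=c$. We
show that it fails there. For $c=0$, Theorem~\ref{thm:positive} gives the
correct necessary and sufficient condition. For $c>0$, we decide every set
except those satisfying (R) and $\Ds(\Lambda)=c/\pi$. We do not obtain a
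description of the universal sets at this one density.
Theorem~\ref{thm:critical} shows that both outcomes occur, and that a
description would have to recognize which sparse sets of integers have the
$\Lambda(2)$ property.

The closest earlier work is \cite{KMM}, from which we take the frequency
cutoff around the essential spectrum and the use of the Beurling and
Carlson--Rubel theorems. Its compact remainder relies on finite generation;
we replace it by the energy in a time window of fixed length. Wu studies
universal temporal sets for positive and normal operators, without weights in
\cite{Wu1} and with weights in \cite{Wu2}. In particular, \cite{Wu1} shows
that (R) characterizes universal Bessel preservation for normal operators
with arbitrary observation spaces, and uses direct sums of systems, as we do.
Krishtal and Mashreghi \cite{KM} found the square-root scale and its link
with Bessel functions. They characterize sampling under (R) for the model
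operator of an atomic singular inner function. Theorem~\ref{thm:positive}
concerns all finitely generated frames with spectrum in $(0,1]$ and does not
assume (R). For irregular sampling of finite-dimensional systems, see
\cite{WLYGX}.

Section~\ref{sec:model} sets up a continuous-time model and proves the window
estimate. Sections~\ref{sec:sufficiency} and~\ref{sec:necessity} prove the two
halves of \eqref{eq:main}. Section~\ref{sec:positive} treats positive
spectrum, and Section~\ref{sec:critical} contains examples and the
critical-density theorem.

\section{The continuous-time model and window localization}\label{sec:model}

We write $\widehat G(\xi)=\int G(t)e^{-it\xi}\dd t$ for the Fourier
transform, $\check\chi$ for the inverse transform of $\chi$, and
$\widetilde F$ for the Laplace transform. In Fourier transforms and
convolutions, functions on $[0,\infty)$ are extended by zero. The space
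$PW_d$ consists of the $L^2$ functions with spectrum in $[-d,d]$. We put
\[
 \|G\|_{W^1(I)}^2=\int_I\bigl(\|G\|^2+\|G'\|^2\bigr),\qquad
 \|G\|_\Lambda^2=\sum_{\lambda\in\Lambda}\|G(\lambda)\|^2,
\]
and $\Pi_c=\{s\in\C:|\Im s|\le c\}$. The letter $K$ denotes constants that
may change from line to line. Under (R), the Sobolev inequality on unit
intervals gives
\begin{equation}\label{eq:sobolev}
 \sum_{\lambda\in\Lambda,\ \lambda\ge R}\|G(\lambda)\|^2
 \le K\|G\|_{W^1(R,\infty)}^2,\qquad R\ge0.
\end{equation}

\subsection{Systems and outputs}

We use the language of observability; compare \cite{DMM}.

\begin{definition}
A \emph{system} is a pair of bounded operators $B:\Hh\to\Hh$ and
$C:\Hh\to\Uu$ between separable Hilbert spaces whose \emph{outputs}
$F_h(z)=Ce^{zB}h$ satisfy $\int_0^\infty\|F_h(t)\|^2\dd t=\|h\|^2$. Its
\emph{multiplicity} is $\dim\Uu$. It has \emph{type} $(b,c)$ if
$\se(B)\subset i[-b,b]$ and $\sigma(B)\subset\Pi_c$. A set $\Lambda$
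\emph{samples} the system if $\|F_h\|_\Lambda\asymp\|h\|$ on $\Hh$.
\end{definition}

Every system satisfies
\begin{equation}\label{eq:energy}
 \|e^{\tau B}h\|^2=\int_\tau^\infty\|F_h(t)\|^2\dd t.
\end{equation}
Thus $B+B^*=-C^*C$, and the contractions $e^{\tau B}$ tend strongly to zero.
Conversely, these two properties make $(B,C)$ a system. Since $F_h'=F_{Bh}$,
condition (R) implies $\|F_h\|_\Lambda\le K\|h\|$.

\begin{proposition}\label{prop:model}
Let \eqref{eq:orbit} be a frame satisfying \eqref{eq:sector}, and put
$B=(\Log T)^*$ and $Ch=(\langle h,f_j\rangle)_{j\in J}$. In an equivalent
Hilbert norm, $(B,C)$ is a system with $\sigma(B)\subset\Pi_c$. It has type
$(\ce,c)$ if and only if \eqref{eq:essential} holds, and $\Lambda$ samples it
if and only if \eqref{eq:sampled} is a frame.
\end{proposition}

\begin{proof}
For real $t$ we have $F_h(t)=(\langle h,T^tf_j\rangle)_j$. Hence
\[
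 \int_0^\infty\|F_h\|^2=\int_0^1\sum_{n\ge0}\|F_{e^{sB}h}(n)\|^2\dd s
 \asymp\|h\|^2,
\]
and we take the left side as the new squared norm. The spectral assertions
follow from the spectral mapping theorem, applied also in the Calkin algebra.
\end{proof}

\begin{lemma}\label{lem:spectrum}
If a system satisfies $\se(B)\subset i[-b,b]$, then $(s-B)^{-1}$ is
meromorphic off $i[-b,b]$, and its poles there are eigenvalues with negative
real part and Riesz projections of finite rank. A system of finite
multiplicity with $\sigma(B)\subset\Pi_c$ has type $(c,c)$.
\end{lemma}

\begin{proof}
The complement of the segment is connected, so the analytic Fredholm theorem
applies. Eigenvalues have negative real part because $e^{\tau B}\to0$
strongly. In finite multiplicity $\Re B$ has finite rank, so
$\se(B)\subset i\R$.
\end{proof}

\subsection{Classical sampling and uniqueness}

Let $\Gamma\subset\R$ be uniformly separated, and define $D^-(\Gamma)$ like
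$D_+^-$, with the infimum over $x\in\R$. Beurling's theorem \cite{Beurling}
states that $D^-(\Gamma)>d/\pi$ implies
\begin{equation}\label{eq:beurling}
 \|G\|_{L^2(\R)}\le K\|G\|_\Gamma,\qquad G\in PW_d.
\end{equation}
Landau's theorem \cite{Landau} states that \eqref{eq:beurling} implies
$D^-(\Gamma)\ge d/\pi$. Summation over coordinates extends
\eqref{eq:beurling} to $\Uu$-valued functions.

For fixed $\delta,K_0>0$ and $\beta>d/\pi$, one constant in
\eqref{eq:beurling} serves all $\delta$-separated sets with
$\#(\Gamma\cap I)\ge\beta|I|-K_0$ for all intervals $I$. Otherwise take such
sets $\Gamma_n$, unit vectors $G_n\in PW_d$ with $\|G_n\|_{\Gamma_n}\to0$, and
intervals $I_n$ of length at least $n$ off which $G_n$ has $W^1$ norm below
$1/n$. Lay translates of the $I_n$ end to end along $\R$, with unit gaps. The
corresponding translates of $\Gamma_n\cap I_n$ form a set that contradicts
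Beurling's theorem.

\begin{lemma}\label{lem:carlson}
Let $\sigma(B)\subset\Pi_c$, and let $\varphi\not\equiv0$ be entire with
$|\varphi(z)|\le K\|e^{zB}\|$. If $n(x)$ counts its zeros in $[0,x]$ with
multiplicity, then $\liminf_{x\to\infty}n(x)/x\le c/\pi$.
\end{lemma}

\begin{proof}
The function has exponential type, and the spectral radius formula for
$e^{\pm iB}$ gives $|\varphi(iy)|\le K_\eps e^{(c+\eps)|y|}$ for every
$\eps>0$. For such functions the conclusion is the Carlson--Rubel theorem
\cite{Rubel}, in the form of \cite[Lemmas~3.2 and~3.3]{KMM}.
\end{proof}

\subsection{The window estimate}

The next estimate takes the place of compact localization. Its constants do
not depend on the position of the window.

\begin{proposition}\label{prop:window}
Suppose that a system satisfies $\sigma(B)\cap i\R\subset i[-b,b]$ and that
$\Ds(\Lambda)>b/\pi$. There are $K,R_0>0$ such that
\begin{equation}\label{eq:window}
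 \|e^{\tau B}x\|^2\le K\|F_x\|_\Lambda^2
   +K\int_\tau^{\tau+R_0}\|F_x(t)\|^2\dd t,
 \qquad x\in\Hh,\ \tau\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Choose a separated $\Lambda'\subset\Lambda$, a number $d$ with
$b<d<\pi D_+^-(\Lambda')$, and $\chi\in C_c^\infty(-d,d)$ equal to one near
$[-b,b]$. Put $h=e^{\tau B}x$, $F=F_h|_{[0,\infty)}$, and
$G=\check\chi*F\in PW_d$. The Fourier transform of $F-G$ is the smooth
function $(1-\chi(\xi))C(i\xi-B)^{-1}h$, whose derivative has norm at most
$K(1+\xi^2)^{-1}\|h\|$. Therefore
\begin{equation}\label{eq:tail}
 \|F(t)-G(t)\|\le K\|h\|/|t|,\qquad t\ne0.
\end{equation}

The set $\Gamma=(\Lambda'\cup(-1-\Lambda'))-\tau$ satisfies
\eqref{eq:beurling} with a constant independent of $\tau$. Let $R\ge1$. The
points $\gamma>R$ of $\Gamma$ lie in $\Lambda-\tau$, so \eqref{eq:tail} gives
\[
 \sum_{\gamma>R}\|G(\gamma)\|^2\le2\|F_x\|_\Lambda^2+K\|h\|^2/R.
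\]
For the other points we use
$\|G(\gamma)\|^2\le K\int|\check\chi(\gamma-t)|\,\|F(t)\|^2\dd t$. The sum
$\sum_{\gamma\le R}|\check\chi(\gamma-t)|$ is at most $K$ for all $t$, and at
most $K/R$ for $t\ge2R$. Thus
\[
 \sum_{\gamma\le R}\|G(\gamma)\|^2\le K\int_0^{2R}\|F\|^2+K\|h\|^2/R.
\]
Finally, $\|h\|^2\le\int_0^{2R}\|F\|^2+2\|G\|_{L^2}^2+K\|h\|^2/R$ by
\eqref{eq:tail}. Apply \eqref{eq:beurling} to $G$, choose $R$ large enough to
absorb the terms $K\|h\|^2/R$, and put $R_0=2R$.
\end{proof}

\section{Upper density, exponential polynomials, and stable sampling}
\label{sec:sufficiency}

\subsection{Sampling under an upper density condition}

We first locate times after which a set stays dense, or sparse, for a long
while.

\begin{lemma}\label{lem:sun}
Let $X\subset[0,\infty)$ be locally finite. If $0<\beta<D^+(X)$, then for
each $n\in\N$ there is $\tau_n\ge n$ such that
\[
 \#(X\cap[\tau_n,\tau_n+x))\ge\beta x,\qquad 1\le x\le n.
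\]
If $\beta>D_+^-(X)$, the same holds with the displayed bound reversed.
\end{lemma}

\begin{proof}
If the first assertion fails for some $n$, every $\tau\ge n$ starts a
half-open interval of length $x\in[1,n]$ with fewer than $\beta x$ points.
Chaining these intervals gives $\#(X\cap I)\le\beta(|I|+n)$ for all intervals
$I\subset[n,\infty)$, so $D^+(X)\le\beta$. If the second assertion fails,
chaining gives $\#(X\cap I)\ge\beta(|I|-n)$, so $D_+^-(X)\ge\beta$.
\end{proof}

\begin{theorem}\label{thm:upper}
Suppose that a system satisfies $\sigma(B)\subset\Pi_c$ and
$\sigma(B)\cap i\R\subset i[-b,b]$. If {\rm(R)} holds,
$\Ds(\Lambda)>b/\pi$, and $D^+(\Lambda)>c/\pi$, then $\Lambda$ samples the
system.
\end{theorem}

\begin{proof}
Only the lower bound needs proof. Suppose that $\|x_k\|=1$ and
$\|F_{x_k}\|_\Lambda\to0$. Fix $\tau\ge0$ and put
$h_k=e^{\tau B}x_k/\|e^{\tau B}x_k\|$. Since $e^{\tau B}$ is invertible,
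$\|F_{h_k}\|_{\Lambda-\tau}\to0$. By \eqref{eq:window}, there are unit vectors
$u_k\in\Uu$ with
\[
 \liminf_{k\to\infty}\max_{0\le t\le R_0}|\langle F_{h_k}(t),u_k\rangle|
 \ge\eta:=(KR_0)^{-1/2}.
\]
Montel's theorem gives an entire function $\varphi_\tau$ that vanishes on
$\Lambda-\tau$ and satisfies
\begin{equation}\label{eq:normal}
 |\varphi_\tau(z)|\le\|C\|\,\|e^{zB}\|,\qquad
 \max_{[0,R_0]}|\varphi_\tau|\ge\eta.
\end{equation}
These bounds are independent of $\tau$. Choose $c/\pi<\beta<D^+(\Lambda)$ and
take $\tau_n$ from Lemma~\ref{lem:sun}. A subsequence of $\varphi_{\tau_n}$
converges locally uniformly to a function $\varphi$ satisfying
\eqref{eq:normal}. By Hurwitz's theorem, $\varphi$ has at least $\beta x$
zeros in $[0,x]$, with multiplicity, for every $x\ge1$. This contradicts
Lemma~\ref{lem:carlson}.
\end{proof}

\begin{corollary}\label{cor:dictionary}
A set is universal for $\Ff_m(\ce,c)$ if and only if it samples every system
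of type $(\ce,c)$ and multiplicity at most $m$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:model} gives one direction. Given such a system and an
orthonormal basis $(e_j)$ of $\Uu$, put $T=e^{B^*}$ and $f_j=C^*e_j$. Since
$c<\pi$, we have $\Log T=B^*$, and $\N_0$ samples the system by
Theorem~\ref{thm:upper}. Thus \eqref{eq:orbit} belongs to $\Ff_m(\ce,c)$ and
has the given outputs.
\end{proof}

\subsection{The obstruction to completeness}

Without the upper density condition, the window estimate still identifies the
outputs that can vanish on $\Lambda$.

\begin{theorem}\label{thm:kernel}
Let a system have type $(\ce,c)$, and assume {\rm(R)} and {\rm(D)}. The map
$x\mapsto F_x|_\Lambda$ into $\ell^2(\Lambda;\Uu)$ has closed range and
finite-dimensional kernel. For $x$ in the kernel, each coordinate of $F_x$ is
an exponential polynomial with exponents in $\sigma(B)$. In particular, if
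{\rm(U)} holds, then $\Lambda$ samples the system.
\end{theorem}

\begin{proof}
Choose $\ce<d<\pi\Ds(\Lambda)$. By Lemma~\ref{lem:spectrum},
$\sigma(B)\cap i\R\subset i[-\ce,\ce]$, the set $\sigma(B)\setminus\Pi_d$ is
finite, and the spectral subspace $\Hh_0$ of $\sigma(B)\cap\Pi_d$ has finite
codimension. The restrictions of $B$ and $C$ to $\Hh_0$ form a system. Since
$D^+(\Lambda)\ge\Ds(\Lambda)>d/\pi$, Theorem~\ref{thm:upper} shows that the
map is bounded below on $\Hh_0$. This proves the first assertion.

If $F_x|_\Lambda=0$, then \eqref{eq:energy} and \eqref{eq:window} give
\[
 \|e^{(\tau+R_0)B}x\|^2\le(1-K^{-1})\|e^{\tau B}x\|^2,\qquad\tau\ge0.
\]
Hence $\|F_x(t)\|=O(e^{-at})$ for some $a>0$. For $u\in\Uu$, the Laplace
transform of $\langle F_x,u\rangle$ is holomorphic in $\Re s>-a$. It equals
$\langle C(s-B)^{-1}x,u\rangle$ for $\Re s>0$, and therefore on the connected
set $\{\Re s>-a\}\setminus i[-\ce,\ce]$. The two functions combine into a
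meromorphic function on $\C$ that vanishes at infinity. It is rational, with
poles in $\sigma(B)$, and inversion of the transform finishes the proof.
\end{proof}

\section{Exponential sums and the characterization}\label{sec:necessity}

By an \emph{exponential sum} we mean a finite sum $p(t)=\sum_ja_je^{s_jt}$
with distinct exponents in $\Re s<0$. Its \emph{cost} and \emph{width} are
\[
 \kappa(p)=\sum_j|\Re s_j|,\qquad w(p)=\max_j|\Im s_j|.
\]
A single generator can carry infinitely many such sums when their costs are
summable. We therefore look for badly sampled sums of small cost.

\subsection{Sums of small cost}

The first lemma is the classical triangular form of a model operator; see
\cite{Nikolski}.

\begin{lemma}\label{lem:triangular}
Let $(s_j)$ be a bounded sequence of distinct points with $\Re s_j<0$ and
$\kappa=\sum|\Re s_j|<\infty$. On the closed span of the functions $e^{s_jt}$
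in $L^2(0,\infty)$, the operators $Bu=u'$ and $Cu=u(0)$ form a system of
multiplicity one with $F_u=u$. Moreover, $\sigma(B)$ is the closure of
$\{s_j\}$, $\se(B)$ is its set of accumulation points, and
\[
 \|\Re B\|=\kappa,\qquad\|\Im B\|\le\sup_j|\Im s_j|+2\kappa.
\]
\end{lemma}

\begin{proof}
In the Gram--Schmidt basis $(u_j)$, differentiation is upper triangular with
diagonal $(s_j)$. The identity
$\langle u',v\rangle+\langle u,v'\rangle=-u(0)\overline{v(0)}$ gives
$|u_j(0)|^2=2|\Re s_j|$ and
$\langle u_k',u_j\rangle=-u_k(0)\overline{u_j(0)}$ for $j<k$. Thus
$\|C\|^2=2\kappa$, and $B$ differs from $\operatorname{diag}(s_j)$ by an
operator of Hilbert--Schmidt norm at most $2\kappa$. This gives the norm
estimates and $\se(B)$. The identity $F_u=u$ extends from finite sums by
continuity. If $s$ is outside the closure of $\{s_j\}$, then $B-s$ is Fredholm
of index zero with dense range, hence invertible.
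\end{proof}

Next we show that a function whose spectrum has small measure is close to a
sum of small cost.

\begin{lemma}\label{lem:approx}
Let $(G_n)$ be bounded in $W^1(\R)$, and let $S_n\subset[-d,d]$ be finite
unions of intervals such that
\[
 |S_n|+\|G_n\|_{W^1(-\infty,0)}
 +\int_{\R\setminus S_n}(1+\xi^2)|\widehat G_n|^2\dd\xi\longrightarrow0.
\]
Then there are exponential sums $p_n$ with $w(p_n)\le d$, $\kappa(p_n)\to0$,
and $\|p_n-G_n\|_{W^1(0,\infty)}\to0$.
\end{lemma}

\begin{proof}
After a perturbation tending to zero in $W^1(\R)$, each $G_n$ has compact
support in $[0,\infty)$. Fix $G=G_n$, $S=S_n$, and $A\ge1$. For large $Q$,
let $G_Q$ be the $Q$-periodization of $G$, and let
\[
 P_Q(t)=\frac1Q\sum_{2\pi k/Q\in S}\widehat G(2\pi k/Q)e^{2\pi ikt/Q},
 \qquad p(t)=e^{-At/Q}P_Q(t).
\]
Then $\limsup_{Q\to\infty}\kappa(p)\le A|S|/(2\pi)$. Parseval's identity and
the convergence of Riemann sums over $S$ give
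\[
 \|G_Q-P_Q\|_{W^1(0,Q)}^2\longrightarrow
 \eps^2:=\frac1{2\pi}\int_{\R\setminus S}(1+\xi^2)|\widehat G|^2\dd\xi.
\]
For $Q\ge A$, multiplication by $e^{-At/Q}$ has norm at most $2e^{-Al}$ on
$W^1(lQ,(l+1)Q)$. Also $e^{-At/Q}G\to G$ in $W^1$. Summing over $l\ge0$, we get
\[
 \limsup_{Q\to\infty}\|p-G\|_{W^1(0,\infty)}
 \le K\bigl(\eps+e^{-A}\|G\|_{W^1}\bigr)
\]
with an absolute constant. Choose $A_n\to\infty$ with $A_n|S_n|\to0$, and then
$Q_n$ sufficiently large.
\end{proof}

\begin{definition}
An \emph{obstruction of width $b$} for $\Lambda$ is a sequence of exponential
sums $p_n$ of unit norm in $L^2(0,\infty)$ such that $\kappa(p_n)\to0$,
$\limsup w(p_n)\le b$, and either $\|p_n\|_\Lambda\to\infty$, or (R) holds and
$\|p_n\|_\Lambda\to0$.
\end{definition}

To construct obstructions we use Szemer\'edi's theorem \cite{Szemeredi}: a
set $A\subset\N_0$ with $D^+(A)>0$ contains arbitrarily long arithmetic
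progressions. The idea of using progressions to defeat sampling on spectra of
small measure comes from Olevskii and Ulanovskii \cite{OU}.

\begin{proposition}\label{prop:obstruction}
Let $b\ge0$. If {\rm(R)} fails or $\Ds(\Lambda)\le b/\pi$, then $\Lambda$ has
an obstruction of width $b$.
\end{proposition}

\begin{proof}
Suppose first that $N_n=\#(\Lambda\cap[Q_n,Q_n+1])\to\infty$. Local finiteness
gives $Q_n\to\infty$. Put $l_n=\lceil Q_nN_n^{-1/2}\rceil$ and
\[
 p_n(t)=e^{-t/Q_n}\sum_{k=0}^{l_n-1}e^{2\pi ikt/Q_n}.
\]
The cost and width tend to zero, and $\|p_n\|_{L^2}^2\le2Q_nl_n$. For large
$n$ we have $|p_n|\ge l_n/3$ on $[Q_n,Q_n+1]$. Hence
$\|p_n\|_\Lambda^2/\|p_n\|_{L^2}^2\ge N_n^{1/2}/18$, and normalization gives
the obstruction.

Now assume (R) and $\Ds(\Lambda)\le b/\pi$. By a diagonal argument it suffices
to find an obstruction of each width $d>b$. Fix $b<d_1<d_2<d$ and a large
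integer $\ell$. The constants below depend only on $\Lambda,d_1,d_2,d$.

Take a maximal $1/\ell$-separated subset of $\Lambda$ and round its points
down to multiples of $1/\ell$. The resulting set $X$ has
$D_+^-(X)\le b/\pi<d_1/\pi$, and each point of $\Lambda$ is within $2/\ell$ of
$X$. The indices $n$ for which the pattern $(X-n\ell)\cap[0,\ell)$ has at most
$d_1\ell/\pi$ points therefore form a set with $D^+>0$. There are finitely
many patterns. By Szemer\'edi's theorem, one pattern $P$ with
$\#P\le d_1\ell/\pi$ occurs at all indices $n_0+jq$, $0\le j<N:=\ell^3$, for
some $n_0\ge0$ and $q\ge1$.

Let $\mathcal E$ be the span of the orthonormal functions
\[
 g_k(t)=\sqrt{2/\ell}\,\sin(\omega_kt)\mathbf1_{[0,\ell]}(t),
 \qquad 0<\omega_k=k\pi/\ell\le d_2.
\]
For $g\in\mathcal E$, put $Vg=N^{-1/2}\sum_{j<N}g(\cdot-(n_0+jq)\ell)$. Then
$\|Vg\|=\|g\|$, $\|(Vg)'\|\le d\|g\|$, and
\[
 |\widehat{Vg}(\xi)|^2=|\widehat g(\xi)|^2\Phi(q\ell\xi),
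 \qquad\Phi(x)=\frac{\sin^2(Nx/2)}{N\sin^2(x/2)}.
\]
The function $\Phi(q\ell\xi)$ has mean one on each interval of length $2\pi$.
For $|\xi|>d$, direct integration gives
\[
 |\widehat g_k(\xi)|\le\sqrt{2/\ell}\,\frac{2\omega_k}{\xi^2-\omega_k^2}
 \le\frac{K}{\sqrt\ell\,(1+\xi^2)}.
\]
Hence the positive quadratic form
$g\mapsto\int_{|\xi|>d}(1+\xi^2)|\widehat{Vg}|^2$ has trace at most $K$ on
$\mathcal E$. The functions in $\mathcal E$ that vanish on $P$ form a subspace
of dimension at least $(d_2-d_1)\ell/\pi-1$. This subspace contains a unit
vector $g$ on which the form is at most $K/\ell$.

The function $G_\ell=Vg$ is supported in $[0,\infty)$ and vanishes on $X$. By
(R),
\[
 \|G_\ell\|_\Lambda^2\le\frac2\ell\sum_{\lambda\in\Lambda}
 \int_{|t-\lambda|\le2/\ell}|G_\ell'|^2\le\frac K\ell.
\]
The set
$S_\ell=\{\xi\in[-d,d]:\operatorname{dist}(q\ell\xi,2\pi\Z)\le1/\ell\}$ has
measure at most $K/\ell$, and $\Phi(q\ell\xi)\le\pi^2/\ell$ on
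$[-d,d]\setminus S_\ell$. Thus Lemma~\ref{lem:approx} applies to
$(G_\ell,S_\ell)$. By \eqref{eq:sobolev}, the resulting sums form an
obstruction of width $d$ after normalization.
\end{proof}

\subsection{Realization of obstructions}

With one generator we need some room between the two angles. With infinitely
many, that room can be removed by means of nilpotent matrices that are almost
selfadjoint; such matrices appear in Kahan's work \cite{Kahan}.

\begin{proposition}\label{prop:realize}
If $\Lambda$ has an obstruction $(p_n)$ of width $b$, then it fails to sample
\begin{enumerate}
\item[(i)] a system of multiplicity one and type $(b,c)$, for each $c>b$;
\item[(ii)] a system of countable multiplicity and type $(b,b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), pass to a subsequence with $\sum\kappa(p_n)<\infty$ and
$w(p_n)\le c$. Its exponents accumulate only on $i[-b,b]$. Apply
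Lemma~\ref{lem:triangular} to all of them.

For (ii), consider the strictly upper triangular $N\times N$ matrix with
entries $1/(k-j)$, $j<k$. Its imaginary part has norm at most
$\sup_x|\sum_{l\ge1}l^{-1}\sin lx|=\pi/2$. Its real part has nonnegative
entries, so the norm of the real part is an eigenvalue. Testing on a constant
vector shows that this norm is at least $\sum_{l<N}(1-l/N)/l\to\infty$.
Normalizing, we obtain strictly triangular matrices $M$ and unit vectors $v$
with $\|\Re M\|=1$, $(\Re M)v=v$, and $\|\Im M\|$ arbitrarily small.

Fix $p=p_n$, and let $(B,C)$ be the finite-dimensional system that
Lemma~\ref{lem:triangular} associates with its exponents. Given $\eps>0$,
choose $M$ with $\|\Im B\|\,\|\Im M\|\le\eps$, and put
\[
 B_\eps=(\Re B)\otimes I+i(\Im B)\otimes M-2\eps I.
\]
This operator is block triangular with selfadjoint diagonal blocks, so its
spectrum is real. Moreover,
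\[
 \Re B_\eps\le-\eps I,\qquad
 \|\Re B_\eps-(\Re B)\otimes I\|\le3\eps,\qquad
 \Im B_\eps=(\Im B)\otimes\Re M.
\]
With $C_\eps=(-2\Re B_\eps)^{1/2}$ we obtain a system. Since
$\|B_\eps(u\otimes v)-(Bu)\otimes v\|\le3\eps\|u\|$ and both semigroups are
contractive, Duhamel's formula gives
\[
 \|e^{tB_\eps}(p\otimes v)-(e^{tB}p)\otimes v\|\le3\eps t,\qquad t\ge0.
\]
Thus the output $F^\eps$ of $p\otimes v$ satisfies $\|F^\eps(t)\|\to|p(t)|$ as
$\eps\to0$. Fatou's lemma gives $\liminf\|F^\eps\|_\Lambda\ge\|p\|_\Lambda$.
Under (R), \eqref{eq:sobolev} and \eqref{eq:energy} yield
\[
 \sum_{\lambda\ge R}\|F^\eps(\lambda)\|^2
 \le K(1+\|B_\eps\|^2)\bigl(\|e^{RB}p\|+3\eps R\bigr)^2.
\]
Letting $\eps\to0$ and then $R\to\infty$, we get
$\|F^\eps\|_\Lambda\to\|p\|_\Lambda$ in that case.

Choose $\eps_n\to0$ so that the sampled norms still tend to infinity or to
zero, and take the direct sum of the resulting systems. It is not sampled by
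$\Lambda$. By Lemma~\ref{lem:triangular}, the real part of its operator $B$ is
compact and the imaginary part has essential norm at most $b$. Hence
$\se(B)\subset i[-b,b]$. By Lemma~\ref{lem:spectrum}, each spectral point off
this segment is an eigenvalue of a summand, and is therefore real.
\end{proof}

\subsection{Universal temporal sets}

We now combine the two halves.

\begin{theorem}\label{thm:main}
Let $0\le\ce\le c<\pi$, let $m\in\N\cup\{\infty\}$, and let
$\Lambda\subset[0,\infty)$ be locally finite.
\begin{enumerate}
\item[(a)] Conditions {\rm(R)}, {\rm(D)}, and {\rm(U)} imply that $\Lambda$ is
universal for $\Ff_m(\ce,c)$. If $\ce<c$ or $m=\infty$, they are also
necessary.
\item[(b)] The set $\Lambda$ is universal for the class of all countably
generated dynamical frames with $\sigma(T)\subset\Sigma_c$ if and only if
{\rm(R)} holds and $\Ds(\Lambda)>c/\pi$.
\item[(c)] If $c>0$ and $\Lambda$ is universal for $\Ff_m(c,c)$, then {\rm(R)}
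holds and $\Ds(\Lambda)\ge c/\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We pass to systems by Proposition~\ref{prop:model} and
Corollary~\ref{cor:dictionary}. Sufficiency in (a) is
Theorem~\ref{thm:kernel}. The necessity of (R) and (D) follows from
Propositions~\ref{prop:obstruction} and~\ref{prop:realize} with $b=\ce$. If
$p$ violates (U), multiply it by $e^{-at}$ so that its exponents have negative
real part. The span of its derivatives in $L^2(0,\infty)$, with $Bu=u'$ and
$Cu=u(0)$, is a finite-dimensional system of multiplicity one and type
$(\ce,c)$. Its output $p$ vanishes on $\Lambda$.

In (b), sufficiency is Theorem~\ref{thm:upper} with $b=c$, and necessity
follows from (a) for $\Ff_\infty(c,c)$. If the conclusion of (c) fails, there
is an obstruction of some width $b<c$, and Proposition~\ref{prop:realize}(i)
applies.
\end{proof}

\section{Finitely many generators and positive spectrum}\label{sec:positive}

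\subsection{Reduction to a scalar model space}

Let $H^2$ be the Hardy space of the right half-plane, normed so that the
Laplace transform is unitary. For an inner function $\theta$, put
$K_\theta=H^2\ominus\theta H^2$. The following lemma is a standard use of the
characteristic function; see \cite{Nikolski}.

\begin{lemma}\label{lem:scalar}
For a system of finite multiplicity with $\sigma(B)\subset\Pi_c$, all
coordinates of all $\widetilde F_h$ lie in one space $K_\theta$, where
\begin{equation}\label{eq:theta}
 \theta(s)=\exp\Bigl(-\int_{[-c,c]}\frac{\dd\nu(y)}{s-iy}\Bigr)
 \prod_j\frac{s+\overline{s_j}}{s-s_j},
\end{equation}
$\nu$ is a finite positive measure, $s_j\in\Pi_c$, $\Re s_j<0$, and
$\sum|\Re s_j|<\infty$.
\end{lemma}

\begin{proof}
Put $\Theta(s)=I-C(s-B)^{-1}C^*$. From $B+B^*=-C^*C$ we obtain
\[
 C(s-B)^{-1}(\bar z-B^*)^{-1}C^*=\frac{I-\Theta(s)\Theta(z)^*}{s+\bar z}.
\]
The left side is the reproducing kernel of the closed subspace
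$\mathcal N=\{\widetilde F_h:h\in\Hh\}$ of $H^2(\Uu)$. Hence multiplication by
$\Theta$ is a partial isometry onto $\mathcal N^\perp$. It is injective because
$\Theta(\infty)=I$, so $\Theta$ is inner. For $\theta=\det\Theta$, Cramer's
rule gives $\theta H^2(\Uu)\subset\mathcal N^\perp$.

The inner function $\theta$ is holomorphic off $\sigma(B)$ and equals one at
infinity. By Lemma~\ref{lem:spectrum} it is meromorphic off $i[-c,c]$, where
$\theta(s)\overline{\theta(-\bar s)}=1$. Its zeros are therefore reflections
of points of $\sigma(B)$, and \eqref{eq:theta} is its canonical factorization.
\end{proof}

Recall that each $f\in K_\theta$ has boundary values
$\theta(s)\overline{f_*(-\bar s)}$, where $f_*\in K_\theta$ and
$\|f_*\|=\|f\|$. This formula continues $f$ holomorphically wherever $\theta$
is holomorphic \cite{Nikolski}. The reproducing kernel estimates for $f$ and
$f_*$ give, on both sides of the imaginary axis,
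\begin{equation}\label{eq:kernel}
 |f(s)|^2\le\frac{1-|\theta(s)|^2}{2\Re s}\,\|f\|^2.
\end{equation}

\subsection{Sampling on the square-root scale}

For $0<\delta\le1$, put
\begin{gather*}
 N_\delta(k)=\#\{\lambda\in\Lambda:k\delta\le\sqrt\lambda<(k+1)\delta\},\\
 X_\delta=\{k\delta:k\ge1,\ N_\delta(k)\ge k\delta^3\}.
\end{gather*}
For comparison, $N_\delta(k)\sim2k\delta^2$ when $\Lambda=\N_0$. For finite
$m$, the class $\Ff_m(0,0)$ consists of all dynamical frames with at most $m$
generators and $\sigma(T)\subset(0,1]$.

\begin{theorem}\label{thm:positive}
Let $m<\infty$. A locally finite set $\Lambda$ is universal for $\Ff_m(0,0)$
if and only if
\begin{equation}\label{eq:root}
 N_1(k)=O(k)\quad(k\to\infty)\qquad\text{and}\qquad
 \sup_{0<\delta\le1}D_+^-(X_\delta)=\infty.
\end{equation}
\end{theorem}

\begin{proof}
We use the Hankel transform
$\Jj\phi(t)=\int_0^\infty J_0(2\sqrt{tu})\phi(u)\dd u$, a unitary involution of
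$L^2(0,\infty)$. If $F=\Jj\phi$, then
$\widetilde\phi(z)=z^{-1}\widetilde F(1/z)$, and the radial function
$F(|x|^2)$ on $\R^2$ has Fourier transform $\pi\phi(|\xi|^2/4)$.

\emph{Sufficiency.} Fix a system of finite multiplicity and type $(0,0)$. Let
$F$ be a coordinate of an output and put $\phi=\Jj F$. By
Lemma~\ref{lem:scalar}, $\widetilde\phi\in K_\vartheta$, where
\[
 \vartheta(z)=\theta(1/z)=e^{-az}\prod_j\frac{1-\eps_jz}{1+\eps_jz},
 \qquad a\ge0,\quad\eps_j>0,\quad\sum\eps_j<\infty.
\]
Choose $\beta>0$ with $\beta\eps_j\le1/2$ for all $j$. In the region
$-\beta-|\Im z|\le\Re z\le0$ we have $|1+\eps_jz|^2\ge1/8$, so the $j$th
factor has squared modulus at most $1+32\eps_j|\Re z|$. With
$a'=a+16\sum\eps_j$, estimate \eqref{eq:kernel} for $K_\vartheta$ gives
$|\widetilde\phi(z)|\le Ke^{a'|\Re z|}\|F\|$ in this region. The continuation
formula also gives $\widetilde\phi(x+iy)\to0$ as $|y|\to\infty$ for each
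$x<0$. For $u\ge b^2:=a'+1$, dominated convergence on horizontal segments
lets us move the Laplace inversion contour to $\Re z=-\beta-|\Im z|$. We
obtain
\begin{equation}\label{eq:hankeltail}
 |\phi(u)|+|\phi'(u)|\le Ke^{-\beta u}\|F\|,\qquad u\ge b^2.
\end{equation}

Next let $\phi$ be any function with $(1+u)\phi\in L^2$, and put
$f(x)=\Jj\phi(x^2)$. Then $|f|\le\|\phi\|_{L^1}$, and Plancherel's theorem in
the plane gives
$\int_0^\infty(|f|^2+|f'|^2)\,2x\dd x=\int_0^\infty(1+4u)|\phi|^2\dd u$. The
Sobolev inequality on the intervals $[k,k+1]$ and $N_1(k)=O(k)$ imply
\begin{equation}\label{eq:hankelupper}
 \|\Jj\phi\|_\Lambda\le K\|(1+u)\phi\|_{L^2}.
\end{equation}
Together with \eqref{eq:hankeltail}, this proves the upper sampling bound.

If $\phi$ is supported in $[0,b^2]$, then $f$ is even and belongs to
$PW_{2b}$. Fix $\delta$ with $D_+^-(X_\delta)>2(2b+1)/\pi$. For every second
point $k\delta$ of $X_\delta$, let $x_k$ minimize $|f|$ among the points
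$\sqrt\lambda\in[k\delta,(k+1)\delta)$. The set $\{\pm x_k\}$ is
$\delta$-separated and satisfies \eqref{eq:beurling} for $d=2b+1$, with a
constant independent of $f$. Apply that inequality to $f(x)\psi(x-y)$, where
$\psi\in PW_1$ is a fixed nonzero Schwartz function, and integrate against
$(1+|y|)\dd y$. Since $1+x_k\le3\delta^{-3}N_\delta(k)$, this gives
\begin{equation}\label{eq:hankellower}
 \|\phi\|^2\le\int_\R(1+|x|)|f|^2\dd x
 \le K\sum_k(1+x_k)|f(x_k)|^2\le K\|\Jj\phi\|_\Lambda^2.
\end{equation}

Return to a coordinate $F=\Jj\phi$ of $F_h$ and split $\phi$ at $b^2$. By
\eqref{eq:hankelupper} and \eqref{eq:hankellower},
\[
 \|F\|\le K\|F\|_\Lambda+K\|(1+u)\phi\|_{L^2(b^2,\infty)}.
\]
By \eqref{eq:hankeltail} and the Arzel\`a--Ascoli theorem, the last term is
the norm of a compact operator applied to $h$. Since $D_+^-(X_\delta)>0$, the
set $\Lambda$ has positive lower natural density, so $h\mapsto F_h|_\Lambda$
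is injective by Lemma~\ref{lem:carlson}. Unit vectors $h_n$ with
$\|F_{h_n}\|_\Lambda\to0$ would therefore tend weakly to zero. The last
estimate, summed over the finitely many coordinates, rules this out.

\emph{Necessity.} For $b>0$, define $B\phi(u)=-\int_u^{b^2}\phi$ and
$C\phi=\int_0^{b^2}\phi$ on $L^2(0,b^2)$. Then $\sigma(B)=\{0\}$ and
$CB^n\phi=\int(-u)^n\phi(u)\dd u/n!$, so $F_\phi=\Jj\phi$. This is a system of
multiplicity one and type $(0,0)$. Let $g\in PW_{2b}$ be a Schwartz function.
By the Paley--Wiener theorem in the plane, the even function $g(x-y)+g(-x-y)$
equals $F(x^2)$ for an output $F$, and $\|F\|^2=2y\|g\|^2+O(1)$ as
$y\to\infty$. Taking $|g|\ge1$ on $[0,1]$ and $y=k$ in the upper sampling
bound gives $N_1(k)=O(k)$. The samples of $g(-x-y)$ are then negligible, and
the lower bound gives
\[
 \|g\|^2\le K\liminf_{y\to\infty}\frac1y\sum_{\lambda\in\Lambda}
 |g(\sqrt\lambda-y)|^2.
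\]
Here and below $K$ is independent of $g$ and $\delta$. For
$\sqrt\lambda\in[k\delta,(k+1)\delta)$,
\[
 |g(\sqrt\lambda-y)|^2\le2|g(k\delta-y)|^2
 +2\delta\int_{k\delta}^{(k+1)\delta}|g'(x-y)|^2\dd x.
\]
We have $N_\delta(k)\le K(1+k\delta)$ for all $k$, and
$N_\delta(k)\le\delta^2\cdot k\delta$ when $k\ge1$ and
$k\delta\notin X_\delta$. Since $g$ decays rapidly, the weights
$(1+k\delta)/y$ can be replaced by one in the limit. Using
$\delta\sum_k|g(k\delta-y)|^2\le2\|g\|_{W^1}^2\le K\|g\|^2$, we obtain
\[
 \|g\|^2\le K\liminf_{y\to\infty}\|g\|_{X_\delta-y}^2+K\delta\|g\|^2.
\]
Fix $\delta$ small enough to absorb the last term. Let
$\beta>D_+^-(X_\delta)$, take $\tau_n$ from the second part of
Lemma~\ref{lem:sun}, and put $y_n=\delta\lfloor\tau_n/\delta\rfloor$. Along a
subsequence, $X_\delta-y_n$ converges pointwise to a set
$\Gamma\subset\delta\Z$ with $D^-(\Gamma)\le\beta$. This set satisfies
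\eqref{eq:beurling} for the Schwartz functions in $PW_{2b}$, hence on all of
$PW_{2b}$. Landau's theorem gives $\beta\ge2b/\pi$. Thus
$D_+^-(X_\delta)\ge2b/\pi$, and $b$ was arbitrary.
\end{proof}

\section{Examples and the critical density}\label{sec:critical}

\subsection{Sparse, jittered, and clustered times}

The first example shows that no density threshold involving $c$ is necessary.

\begin{example}
Let $r>0$ and $r\ce<\pi$. The set of times $\lambda_k=rk+\sqrt k$, $k\in\N_0$,
has $D_+^-=D^+=1/r$ and is universal for $\Ff_\infty(\ce,c)$ for every
$c\in[\ce,\pi)$.
\end{example}

\begin{proof}
Only (U) needs checking. A nonzero exponential polynomial equals
$t^Ne^{\alpha t}(q(t)+o(1))$ as $t\to\infty$, where
$q(t)=\sum a_je^{i\xi_jt}\not\equiv0$ has distinct real frequencies. If it
vanishes at all $\lambda_k$, then $q(\lambda_k)\to0$. For $\xi\ne0$ we have
$\sum_{k<n}e^{i\xi\lambda_k}=O(\sqrt n)$, by summation by parts if
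$r\xi\notin2\pi\Z$ and by comparison with an integral otherwise. The means of
$|q(\lambda_k)|^2$ thus tend to $\sum|a_j|^2>0$, a contradiction.
\end{proof}

The sufficient conditions of \cite[Theorem~5.13]{KMM} for jittered samples
extend to countably many generators and are also necessary.

\begin{corollary}
Suppose that $\ce<c$ or $m=\infty$. All sets with exactly one point in each
cell $[rk,r(k+1))$, $k\in\N_0$, are universal for $\Ff_m(\ce,c)$ if and only
if $rc<\pi$ and $2r\ce<\pi$.
\end{corollary}

\begin{proof}
Such sets have $\Ds\ge1/(2r)$ and $D^+=1/r$, so Theorem~\ref{thm:upper} and
Lemma~\ref{lem:spectrum} give sufficiency. Conversely, $\sin(\pi t/r)$
vanishes on $r\N_0$, and the set $\{r(2k+1\pm2^{-k-1}):k\in\N_0\}$ has
$\Ds=1/(2r)$. Apply Theorem~\ref{thm:main}(a).
\end{proof}

\begin{example}
The set $\{n^{3/2}+l/n:n\in\N,\ l\in\N_0,\ l<\sqrt n\}$ has unbounded clusters
and unbounded gaps, so it violates (R) and (D). Since
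$N_\delta(k)\sim\frac43k\delta^2$, it satisfies \eqref{eq:root}. It is
therefore universal for $\Ff_m(0,0)$ for every finite $m$, but not for
$m=\infty$.
\end{example}

\subsection{Thin sets at the critical density}

A set $E\subset\N$ is a \emph{$\Lambda(2)$ set} in the sense of Rudin
\cite{Rudin} if $\|P\|_{L^2}\le K\|P\|_{L^1}$ for all trigonometric polynomials
with spectrum in $E$. Adding finitely many points preserves this property.
Its relevance here comes from the following fact.

\begin{lemma}\label{lem:measure}
A weakly null sequence in $K_\theta$ tends to zero in $L^1$ on every bounded
interval of the imaginary axis.
\end{lemma}

\begin{proof}
After a Cayley transform we may work with a weakly null sequence $(f_n)$ in a
model space of the disc. Let $P_-$ be the projection onto negative
frequencies. For a trigonometric polynomial $q$,
\[
 \bar\theta f_n=P_-(qf_n)+P_-((\bar\theta-q)f_n).
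\]
The first term tends to zero, because $f\mapsto P_-(qf)$ has finite rank on
the Hardy space. By the M.~Riesz theorem, the second has $L^{4/3}$ norm at most
$K\|\bar\theta-q\|_{L^4}$, which can be made arbitrarily small.
\end{proof}

\begin{theorem}\label{thm:critical}
Let $m<\infty$, $0<c<\pi$, and $\rho=\pi/(2c)$. Let $E\subset\N$ be infinite,
with $D^+(E)=0$ and $\sum_{l\in E}l^{-1/3}<\infty$. Put
\[
 Z=2E\cup\{j\text{ odd}:|j-2l|\le\log l\text{ for some }l\in E\},
 \qquad\Lambda_E=\rho(\N_0\setminus Z).
\]
Then $\Lambda_E$ is uniformly separated, $\Ds(\Lambda_E)=c/\pi$, and its
natural density is $2c/\pi$. It is universal for $\Ff_m(c,c)$ if and only if
$E$ is a $\Lambda(2)$ set.
\end{theorem}

\begin{proof}
We have $\sum_{j\in Z}j^{-2/5}<\infty$, so $Z$ has natural density zero. The
even integers outside $Z$ have uniform density $1/2$, and $Z$ contains all odd
integers in arbitrarily long intervals. This gives the stated densities.

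Suppose that $E$ is a $\Lambda(2)$ set, and fix a system of finite
multiplicity and type $(c,c)$. Sampling on $\Lambda_E$ is bounded, and it is
injective by Lemma~\ref{lem:carlson}. If it is not bounded below, there are
weakly null unit vectors $h_n$ with $\|F_{h_n}\|_{\Lambda_E}\to0$. To reach a
contradiction it suffices to show that each coordinate $F_n$ of
$F_{h_n}|_{[0,\infty)}$ tends to zero in $L^2$.

Put $G_n=\check\chi*F_n$, where $\chi\in C_c^\infty(-2c,2c)$ equals one near
$[-c,c]$. Both $F_n$ and $G_n$ tend to zero pointwise and boundedly. By
\eqref{eq:tail} and dominated convergence, $F_n-G_n\to0$ in $L^2(\R)$ and in
$\ell^2(\rho\Z)$. Hence $\|G_n\|_{\rho(\Z\setminus Z)}\to0$.

Let $H_n$ be the part of $G_n$ with spectrum in $|\xi|>c$. If $|\xi|=c+\eta$
with $0<\eta\le c$, then \eqref{eq:theta} gives
$|\theta'/\theta|\le K\eta^{-2}$ on the disc $|s-i\xi|\le\eta^2/8$. On this
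disc $\bigl|\log|\theta(s)|\bigr|\le K\eta^{-2}|\Re s|$, so \eqref{eq:kernel}
and Cauchy's estimate yield
\[
 |\widehat F_n(\xi)|\le K\eta^{-1},\qquad|\widehat F_n'(\xi)|\le K\eta^{-3}.
\]
In the Fourier integral for $H_n$, use Cauchy--Schwarz on $c<|\xi|<c+\eta$ and
integrate by parts on the rest. For large $t$ and $\eta=t^{-2/5}$, this gives
\[
 |H_n(t)|\le K(\eta^{1/2}+t^{-1}\eta^{-2})\le Kt^{-1/5}.
\]
Since $H_n\to0$ pointwise, dominated convergence gives $\|H_n\|_{\rho Z}\to0$.
Parseval's identity in $PW_{2c}$ now shows that
\[
 \|H_n\|^2=\langle H_n,G_n\rangle
 =\rho\sum_{j\in\Z}H_n(j\rho)\overline{G_n(j\rho)}\longrightarrow0.
\]
Consequently $\|G_n-H_n\|_{2\rho(\Z\setminus E)}\to0$. Up to a constant
factor, the values of $G_n-H_n$ on $2\rho\Z$ are the coefficients of
$\widehat F_n|_{(-c,c)}$ in the basis $(e^{-2i\rho l\xi})_{l\in\Z}$. The
$\Lambda(2)$ property and Lemma~\ref{lem:measure} give
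\[
 \|\widehat F_n\|_{L^2(-c,c)}\le K\|\widehat F_n\|_{L^1(-c,c)}+o(1)
 \longrightarrow0.
\]
Thus $G_n-H_n$, $H_n$, and $F_n-G_n$ all tend to zero in $L^2$, as required.

Conversely, suppose that $E$ is not a $\Lambda(2)$ set. Given $0<\eps<c$,
choose $\psi\in C_c^\infty(-c,c)$ with $0\le\psi\le1$ and $\psi=1$ on
$[-c+\eps,c-\eps]$. For each $N$ there is a finite sum
\[
 P(\xi)=\sum_{l\in E,\ l\ge N}a_le^{-2i\rho l\xi},\qquad
 \|P\|_{L^2(-c,c)}=1,\quad\|P\|_{L^1(-c,c)}\le\eps^2.
\]
Averaging over the translates of $P$, we may assume that
$\|(1-\psi)P\|_{L^2(-c,c)}^2\le\eps/c$. Define $G$ by $\widehat G=\psi P$, so
that $G(t)=\sum a_l\check\psi(t-2\rho l)$. Then
$\|G\|_{2\rho(\Z\setminus E)}^2\le K\eps$. By Young's inequality, the samples
$G(j\rho)$ with $j$ odd and $j\notin Z$ have $\ell^2$ norm at most
$K\sum_{|j|>\log N}|\check\psi(j\rho)|$. For large $N$, this quantity and
$\|G\|_{W^1(-\infty,0)}$ are below $\eps$. The set
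$S=\{\xi\in[-c,c]:|P(\xi)|\ge\eps\}$ is a finite union of intervals, $|S|\le\eps$,
and $|\widehat G|\le\eps$ off $S$.

As $\eps\to0$ we have $\|G\|^2\to1/(2\pi)$. Lemma~\ref{lem:approx} and
\eqref{eq:sobolev} give exponential sums with $w(p_n)\le c$,
$\kappa(p_n)\to0$, and $\|p_n\|_{\Lambda_E}/\|p_n\|_{L^2}\to0$. Applied to a
subsequence with summable costs, Lemma~\ref{lem:triangular} produces a system
of multiplicity one and type $(c,c)$ that $\Lambda_E$ does not sample.
\end{proof}

\begin{example}
The lacunary set $E=\{2^k:k\in\N\}$ is a $\Lambda(2)$ set \cite{Rudin}. Hence
$\Lambda_E$ is universal for $\Ff_m(c,c)$ for every finite $m$, although (D)
fails. The set $E=\{2^k+jk:0\le j<k\}$ contains arbitrarily long progressions,
so Dirichlet kernels show that it is not a $\Lambda(2)$ set. The corresponding
$\Lambda_E$ has the same densities and is not universal even for one generator.
\end{example}

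\section{Conclusion}

When $\ce<c$ or countably many generators are allowed, universality imposes
exactly three requirements. Relative separation gives the upper frame bound,
a separated subset of density above $\ce/\pi$ gives closed range, and the full
angle $c$ matters only through finite-dimensional systems. For $\ce<c$ the
answer does not depend on the number of generators.

For $\ce=c$, finitely generated frames admit strictly more universal sets than
countably generated ones. At $c=0$ these sets are described by
\eqref{eq:root}. At $c>0$ all additional sets have $\Ds(\Lambda)=c/\pi$. Their
full description remains open, and by Theorem~\ref{thm:critical} it includes
the recognition of sparse $\Lambda(2)$ sets.

\end{document}
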